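\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\del}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Total mean curvature of closed surfaces in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C65, 49Q20}
\keywords{Minkowski inequality, Mean width, Expanding flows, Minimising hulls}

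\begin{abstract}
A sharp lower bound for the total absolute mean curvature of a closed, connected surface immersed in the round three-sphere is proved in terms of its area and its mean width. It yields the Blaschke--Minkowski inequality for all such surfaces which are not contained in an open hemisphere. No convexity, starshapedness or restriction on the genus is required. The proof expands the surface through least area hulls of its parallel sets.
\end{abstract}
\maketitle

\section{Introduction}
We consider smooth immersions
\[x\colon M\to\bbS^{3}\subset\R^{4}\]
of a closed, connected surface $M$ into the unit sphere and write
\[\Si=x(M),\qquad A=\int_{M}1,\qquad \cM=\int_{M}|H|,\]
where $H$ is the sum of the principal curvatures. For convex surfaces, the spherical version of Minkowski's inequality goes back to Blaschke \cite{Bl} and reads
\begin{equation}\label{BM}
\cM^{2}\geq 16\pi A-4A^{2}.
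\end{equation}
We are interested in the validity of \eqref{BM} for surfaces which may spread over the whole sphere.

Two more quantities enter the result. The first is the volume of the smaller ball bounded by a round sphere of area $A$,
\[\cV(A)=\pi(2\rho-\sin2\rho),\qquad A=4\pi\sin^{2}\rho,\quad 0\leq\rho\leq\tfrac{\pi}{2},\]
which we extend by $\cV(A)=\pi^{2}$ for $A>4\pi$. The second is the normalised \emph{mean width}, i.e.\ the proportion of great spheres which meet $\Si$,
\[w=\frac{1}{2\pi^{2}}\,\mathrm{vol}\,\{p\in\bbS^{3}\colon p^{\perp}\cap\Si\neq\emptyset\}.\]

\begin{thm}\label{Main}
Let $x\colon M\to\bbS^{3}$ be a smooth immersion of a closed, connected surface.
\begin{enumerate}[(i)]
\item There holds
\begin{equation}\label{Width}
\cM+2\cV(A)\geq 2\pi^{2}w.
\end{equation}
\item Suppose $\Si$ is not contained in an open hemisphere. Then \eqref{BM} holds, with equality precisely if $x$ is an embedding onto a great sphere. If $A=4\pi\sin^{2}\rho$ with $\rho<\frac{\pi}{2}$, then even
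\begin{equation}\label{Strong}
\cM\geq 2\pi(\pi-2\rho+\sin2\rho)>4\pi\sin2\rho=\sqrt{16\pi A-4A^{2}}.
\end{equation}
\end{enumerate}
\end{thm}

The sharpness and the scope of these statements deserve some comments.

\begin{rem}
\begin{enumerate}[(i)]
\item A round sphere of radius $\rho\leq\frac\pi2$ has $\cM=4\pi\sin2\rho$ and $\pi w=2\rho+\sin2\rho$. Hence equality in \eqref{Width} is attained for every area $A\leq4\pi$.
\item The first inequality in \eqref{Strong} is sharp at both ends of the range of $\rho$. At $\rho=\frac\pi2$ we have the great sphere. Thin capped tubes around half of a great circle have $A\to0$ and $\cM\to2\pi^{2}$.
\item A great sphere separates two points at distance $d$ with probability $d/\pi$. Thus \eqref{Width} contains the estimate
\[\cM+2\cV(A)\geq2\pi\diam\Si\]
for the diameter measured in $\bbS^{3}$. For small surfaces the term $\cV(A)$ is negligible, and one recovers the Euclidean estimates of Topping \cite{To} and Miura \cite{Mi}.
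\item The Minkowski inequality for boundaries of smooth domains in the \emph{open hemisphere} is the subject of the recent preprint \cite{Hemi}. Theorem \ref{Main}~(ii) settles the complementary case. We neither use nor reprove the results of \cite{Hemi}. Within a hemisphere, \eqref{Width} by itself gives \eqref{BM} only if the mean width of $\Si$ is at least that of the round sphere with the same area.
\item The proof relies on the Gauss--Bonnet theorem and says nothing about higher dimensions. There the corresponding problem is open even in Euclidean space, cf.\ \cite{FM}.
\end{enumerate}
\end{rem}

Most extensions of Minkowski's inequality beyond convexity were obtained from expanding curvature flows. In Euclidean space, Guan/Li \cite{GL} treated starshaped and mean convex hypersurfaces, and the weak inverse mean curvature flow of Huisken/Ilmanen \cite{HI} covers outward minimising ones. In the sphere, convex hypersurfaces were treated with inverse curvature flows by Makowski/Scheuer \cite{MS}. Nat\'ario \cite{Na} derived \eqref{BM} for convex surfaces from the isoperimetric inequality for their outer parallels.

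Very recently the curvature assumptions have been removed in $\R^{3}$. Topping \cite{To} bounded the mean width by the total mean curvature. He passes to the mean convex hull of Spadaro \cite{Sp}, whose plane sections have no holes, and then applies a Crofton formula. Minkowski's inequality for all closed embedded surfaces followed in papers by Li/Li \cite{LL1,LL2}, Fogagnolo/Mazzieri \cite{FM} and Luo/Wei \cite{LW}. These arguments use the convex hull of the surface, which is a proper subset of the ambient space. This has no counterpart for a general surface in $\bbS^{3}$, whose convex hull may be the entire sphere. In addition the entire sphere has zero perimeter, so the unconstrained least area hull is always trivial.

We therefore minimise the perimeter among the sets which contain the $t$-neighbourhood of the surface and fill at most half of the sphere. This defines a weak expanding flow. Its area satisfies a second order differential inequality, which we obtain from upper support functions, as is customary for isoperimetric profiles \cite{BP}. While the leaves have positive genus, a combination of area and total mean curvature decreases, and the genus is forced to drop to zero. At that moment we stop the flow and bound the monotone quantity from below by a kinematic formula. This last step follows Topping's use of Euler characteristics \cite{To}. That genus zero excludes loops in the sections of a mean convex domain was observed in $\R^{3}$ by Li/Li \cite{LL1}. In $\bbS^{3}$ we need a different argument, based on the area bound $4\pi$.

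Section \ref{Prelim} contains the notation and some facts about sets of perimeter less than $4\pi$. The flow is constructed in Section \ref{Flow}. In Section \ref{Sphere} we study its leaves of genus zero and prove Theorem \ref{Main}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation and conventions}
The volume and the perimeter of $E\subset\bbS^{3}$ are denoted by $V(E)$ and $P(E)$, and $|\cdot|$ stands for two-dimensional Hausdorff measure. We refer to \cite{Ma} for sets of finite perimeter. $B_{s}(p)$ is the open geodesic ball. The principal curvatures $\kappa_{i}$ of a boundary are taken with respect to the outward normal, so that small balls have $H>0$.

We have $V(\bbS^{3})=2\pi^{2}$. By the isoperimetric inequality and the concavity of the isoperimetric profile,
\begin{equation}\label{Iso}
V(E)\leq\pi^{2}\quad\Rightarrow\quad V(E)\leq\cV(P(E))\quad\text{and}\quad P(E)\geq\frac{4}{\pi}V(E).
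\end{equation}
We also note that
\begin{equation}\label{dV}
\cV'(a)=\frac12\sqrt{\frac{a}{4\pi-a}},\qquad 0\leq a<4\pi.
\end{equation}

\subsection{Parallel surfaces}
For a compact domain $F$ with $C^{1,1}$-boundary put $m(F)=\int_{\del F}H$ and
\[q_{F}(s)=\int_{\del F}(\cos s+\kappa_{1}\sin s)(\cos s+\kappa_{2}\sin s).\]
For small $|s|$ this is the area of the parallel surface at signed distance $s$. The Gauss--Bonnet theorem extends to $C^{1,1}$-surfaces by approximation in $C^{1}\cap W^{2,2}$. It gives $\int_{\del F}\kappa_{1}\kappa_{2}=2\pi\chi(\del F)-P(F)$, and hence
\begin{equation}\label{Steiner}
q_{F}(s)=P(F)\cos2s+\frac{m(F)}{2}\sin2s+2\pi\chi(\del F)\sin^{2}s.
\end{equation}
The principal kinematic formula, applied to $F$ and a ball, states that
\begin{equation}\label{Kin}
\int_{\bbS^{3}}\chi\big(F\cap\bar B_{s}(p)\big)\,dp=V(F)+\int_{0}^{s}q_{F},\qquad 0<s<\tfrac{\pi}{2}.
\end{equation}
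See \cite[Ch.~18]{Sa} for smooth domains and \cite{Fu} for sets of positive reach, which include $C^{1,1}$-domains.

\subsection{Sections by great spheres}
The first lemma is a sharp trace inequality of a classical type, cf.\ \cite{BS}. We include a proof.

\begin{lemma}\label{Trace}
Let $E$ have finite perimeter, let $B=B_{\pi/2}(p)$, and let $\sigma$ be the area of the trace of $E\cap B$ on $\del B$. Then
\[P(E;B)\geq\min(\sigma,4\pi-\sigma).\]
\end{lemma}

\begin{proof}
Let $r=\dist(p,\cdot)$. Traces are continuous under strict convergence in $BV$. Hence we may assume that $\del E$ is smooth, avoids $p$ and is transversal to $\del B$, and that $r$ has finitely many critical points on it. Define $c(r)\in[-1,1]$ by
\[|E\cap\del B_{r}(p)|=2\pi(1-c(r))\sin^{2}r.\]
Then $c$ is continuous, and it is smooth at the regular values of $r$. For such a value let $\Gamma_{r}=\del E\cap\del B_{r}(p)$. There holds
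\[2\pi c'\sin^{2}r=\int_{\Gamma_{r}}\frac{\langle\nu,\del_{r}\rangle}{|\nabla r|},\]
where $\nabla$ is the gradient on $\del E$. By the isoperimetric inequality on the two-sphere, $\Gamma_{r}$ has length at least $2\pi\sin r\sqrt{1-c^{2}}$. Since $|\nabla r|^{2}+\langle\nu,\del_{r}\rangle^{2}=1$, we obtain
\[\int_{\Gamma_{r}}\frac{1}{|\nabla r|}\geq2\pi\sin r\,\sqrt{1-c^{2}+c'^{2}\sin^{2}r}.\]
The function $\Theta=\sqrt{(1-c^{2})\cos^{2}r+c^{2}}$ satisfies
\[|\Theta\Theta'|=\sin r\,\big|cc'\sin r-(1-c^{2})\cos r\big|\leq\Theta\sin r\,\sqrt{1-c^{2}+c'^{2}\sin^{2}r}\]
by the Cauchy--Schwarz inequality. Hence the coarea formula gives
\[P(E;B)\geq2\pi\int_{0}^{\pi/2}|\Theta'|\geq2\pi\big(1-|c(\tfrac\pi2)|\big)=\min(\sigma,4\pi-\sigma).\qedhere\]
\end{proof}

As a consequence, a single section decides whether a set with small boundary fills less than half of the sphere.

\begin{lemma}\label{Sections}
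Let $E\subset\bbS^{3}$ be compact with $|\del E|<4\pi$, and let $S$ be a great sphere with $|\del E\cap S|=0$. Then
\[V(E)<\pi^{2}\quad\Leftrightarrow\quad|E\cap S|<2\pi.\]
\end{lemma}

\begin{proof}
The set $Z$ of all $p\in\bbS^{3}$ with $|\del E\cap p^{\perp}|=0$ has countable complement and hence is connected. By dominated convergence, $\sigma(p)=|E\cap p^{\perp}|$ is continuous on $Z$. For $p\in Z$ we apply Lemma \ref{Trace} to both hemispheres and get
\[2\min(\sigma,4\pi-\sigma)\leq P(E)<4\pi.\]
Thus $\sigma-2\pi$ has a strict sign on $Z$. The mean value of $\sigma$ is $2V(E)/\pi$, so this is the sign of $V(E)-\pi^{2}$.
\end{proof}

\section{The expanding hulls}\label{Flow}
Throughout this section we assume $A<4\pi$. Constants $C$ may change from line to line.

\subsection{Definition}
The components $U_{i}$ of $\bbS^{3}\setminus\Si$ have their boundaries in $\Si$, and a point belongs to at most two of their reduced boundaries. Hence
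\[\sum_{i}P(U_{i})\leq2A<8\pi.\]
By \eqref{Iso} one of them, say $U$, has volume greater than $\pi^{2}$. The set $\Om=\bbS^{3}\setminus U$ is compact and connected, and
\[\del\Om\subset\Si\subset\Om,\qquad V(\Om)<\pi^{2}.\]
For $t>0$ let $\Om_{t}=\{\dist(\cdot,\Om)<t\}$ and define
\begin{equation}\label{a}
a(t)=\inf\{P(F)\colon\Om_{t}\subset F,\ V(F)\leq\pi^{2}\}\in(0,\infty].
\end{equation}
By compactness in $BV$, the function $a$ is lower semicontinuous and every finite infimum is attained. If $a(t)<4\pi$, we call each minimiser a \emph{hull at time $t$}. Hulls need not be unique. Due to \eqref{Iso} they satisfy
\begin{equation}\label{Inactive}
V(F)\leq\cV(a(t))<\pi^{2},
\end{equation}
so the volume constraint is inactive. Since a hull contains a ball of radius $t$, we also have $t<\frac\pi2$.

\subsection{Regularity}
The obstacle $\Om_{t}$ need not be smooth, but it is a union of balls of radius $t$. This suffices for the usual regularity theory, cf.\ \cite{BM,BK}.

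\begin{lemma}\label{Reg}
Up to a null set, a hull $F$ at time $t$ is a compact domain with connected $C^{1,1}$-boundary. There holds $H\geq0$ almost everywhere on $\del F$, and $H=0$ on $\del F\setminus\del\Om_{t}$.
\end{lemma}

\begin{proof}
On a ball $B$ of radius $t$, the field $\frac{\sin r}{\sin t}\del_{r}$ has length at most one and equals the normal on $\del B$. Its divergence is at most $\Lambda=3/\sin t$. Hence every set $G$ satisfies
\[P(G\cup B)\leq P(G)+P(B)-P(G\cap B)\leq P(G)+\Lambda V(B\setminus G).\]
We exhaust $\Om_{t}$ by countably many such balls and obtain
\[P(G\cup\Om_{t})\leq P(G)+\Lambda V(\Om_{t}\setminus G).\]
If $G$ differs from $F$ only in a small ball, then $G\cup\Om_{t}$ is a competitor in \eqref{a}, due to \eqref{Inactive}. Therefore
\[P(F)\leq P(G)+\Lambda V(F\triangle G).\]
In dimension three such almost minimisers have $C^{1,\alpha}$-boundary with bounded distributional mean curvature, cf.\ \cite[Part~III]{Ma}. So $\del F$ is of class $W^{2,k}$ for all $k<\infty$. Outward variations give $H\geq0$, and away from $\del\Om_{t}$ the boundary is a smooth minimal surface.

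Locally write $F$ as the subgraph of a function $u$. It solves a uniformly elliptic equation $a^{ij}u_{ij}=f$ with H\"older continuous coefficients and bounded $f$. Let $y_{0}$ be a contact point and $\ell$ the first order Taylor polynomial of $u$ at $y_{0}$. The interior ball gives $u\geq\ell-C|y-y_{0}|^{2}$. The Harnack inequality, applied to $u-\ell+C\delta^{2}$ on discs of radius $2\delta$ around $y_{0}$, then yields
\[|u-\ell|\leq C|y-y_{0}|^{2}.\]
This bounds $D^{2}u$ almost everywhere on the contact set. At a point with distance $\delta>0$ from the contact set, we apply the interior Schauder estimate to $u-\ell$ on a disc of radius $\delta$, where $\ell$ belongs to a nearest contact point. This bounds $D^{2}u$ independently of $\delta$. Hence $u\in C^{1,1}$.

Since $\Om_{t}$ is connected, so is $F$, for any other component could be discarded. The perimeters of the components of $\bbS^{3}\setminus F$ add up to $a(t)<4\pi$, and their volumes add up to more than $\pi^{2}$. By \eqref{Iso} one of them has volume greater than $\pi^{2}$. Its complement is a competitor, so there is no other component. As $F$ and its complement in $\bbS^{3}$ are both connected, $\del F$ is connected.
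\end{proof}

\subsection{Initial values}
\begin{lemma}\label{Initial}
For small $t>0$ there holds $a(t)\leq A+Ct$, and every hull $F$ at time $t$ satisfies $m(F)\leq\cM+Ct$.
\end{lemma}

\begin{proof}
Let $\cN$ be the unit normal bundle of $x$, a double cover of $M$. For small $t$ the map
\[X_{t}(\xi,\nu)=\cos t\,x(\xi)+\sin t\,\nu\]
is an immersion of $\cN$. Its Jacobian is $J_{t}=1+O(t)$ and its mean curvature is $H_{\nu}+O(t)$, where $H_{\nu}$ is the mean curvature of $x$ with respect to $\nu$. There holds $\del\Om_{t}\subset X_{t}(\cN)$.

Call a unit vector $\nu$ at $y\in\Si$ \emph{free} if it is the inward normal at $y$ of an open ball contained in $U$. A free vector is normal to all sheets through $y$. Let $n(y)\leq2$ be the number of free vectors and $\theta(y)\geq1$ the number of preimages of $y$. If $n(y)=2$, there is a loop which crosses all these sheets transversally at $y$ and otherwise lies in the connected set $U$. Its intersection number with $x$ vanishes modulo two, so $\theta(y)$ is even. Thus $n\leq\theta$ in all cases.

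Each point of $\del\Om_{t}$ is reached from a nearest point $y\in\Si$ along a free vector, and this vector corresponds to $\theta(y)$ elements of $\cN$. The area formula gives
\[|\del\Om_{t}|\leq\int_{\{\nu\ \text{free}\}}\frac{J_{t}}{\theta\circ x}\leq(1+Ct)\int_{M}\frac{n\circ x}{\theta\circ x}\leq(1+Ct)A.\]
For small $t$ we have $V(\Om_{t})<\pi^{2}$, and the first claim follows.

At a contact point $X_{t}(\xi,\nu)\in\del F\cap\del\Om_{t}$, the hull contains $B_{t}(x(\xi))$. So the outward normal of $F$ agrees with the normal of $X_{t}$. The Hessians of two $C^{1,1}$-functions agree almost everywhere on the set where the functions coincide. Hence the two mean curvatures agree at almost every contact point, and Lemma \ref{Reg} gives
\[m(F)\leq\int_{\cN}\max(H_{\nu},0)+Ct=\cM+Ct.\qedhere\]
\end{proof}

\subsection{Evolution of the area}
\begin{prop}\label{Ev}
There exists $T\in(0,\frac\pi2]$ with the following properties.
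\begin{enumerate}[(i)]
\item On $(0,T)$ there holds $a<4\pi$, and $a(t)\to4\pi$ as $t\to T$.
\item On $(0,T)$ the function $a$ is non-decreasing and satisfies $a''+4a\leq8\pi$ in the sense of distributions. Every hull $F$ at time $t$ satisfies
\[a'(t+)\leq m(F)\leq a'(t-).\]
\item On every subinterval on which all hulls have a boundary of positive genus, there holds $a''+4a\leq0$.
\item The limits $a_{0}=a(0+)\in[0,A]$ and $m_{0}=a'(0+)\in[0,\cM]$ exist.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a hull at time $t$. For small $|s|$, of either sign, the parallel set of $F$ at signed distance $s$ contains $\Om_{t+s}$. By \eqref{Inactive} it also satisfies the volume constraint. Hence
\begin{equation}\label{Support}
a(t+s)\leq q_{F}(s),
\end{equation}
with equality at $s=0$. So the set $\{a<4\pi\}$ is open, and $a$ is continuous on it. By Lemma \ref{Initial} it has a component of the form $(0,T)$, and we have seen that $T\leq\frac\pi2$. Since $a(T)\geq4\pi$, lower semicontinuity gives (i).

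From \eqref{Steiner} we obtain
\[q_{F}'(0)=m(F)\geq0,\qquad q_{F}''(0)+4q_{F}(0)=4\pi\chi(\del F).\]
As $\del F$ is connected, the last term is at most $\gamma=8\pi$. In the situation of (iii) it is at most $\gamma=0$. Choose a $C^{2}$-function $b$ with $b''=4a-\gamma$. By \eqref{Support}, the continuous function $a+b$ has an upper support function with non-positive second derivative at every point, and thus it is concave. This proves both differential inequalities.

The bounds for $m(F)$ follow from \eqref{Support}, and they imply $a'\geq0$. Finally, (iv) follows from the concavity of $a+b$ and Lemma \ref{Initial}.
\end{proof}

\section{Hulls of genus zero}\label{Sphere}
The monotone quantity is built from the function
\[\Psi(t,a,m)=\cV(a)+(a-2\pi)\sin t\cos t+\frac m2\cos^{2}t-2\pi t.\]
We keep the assumption $A<4\pi$ until the proof of Theorem \ref{Main}.

\subsection{A lower bound}
First we show that a hull and a convex ball cannot enclose a cavity.

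\begin{lemma}\label{Cavity}
Let $F$ be a hull and $0<s<\frac\pi2$. Suppose that $\del F$ is transversal to $\del B_{s}(p)$ and to $S=\del B_{\pi/2}(p)$. Then $\bbS^{3}\setminus(F\cup\bar B_{s}(p))$ is non-empty and connected.
\end{lemma}

\begin{proof}
Let $r=\dist(p,\cdot)$. From \eqref{Inactive} and Lemma \ref{Sections} we know that
\begin{equation}\label{Small}
|F\cap S|<2\pi.
\end{equation}

(i) The set $G=\{r>\frac\pi2\}\setminus F$ is non-empty by \eqref{Inactive}. We claim that it is connected. Otherwise, as the traces of different components on $S$ do not overlap, some component $G_{1}$ has a trace $D$ with $|D|\leq2\pi$. The rest of its boundary, $\Gamma$, lies in $\del F$, and Lemma \ref{Trace} gives $|\Gamma|\geq|D|$. Hence $E=F\cup\bar G_{1}$ satisfies
\begin{equation}\label{Fill}
P(E)=P(F)-|\Gamma|+|D|\leq P(F).
\end{equation}
To estimate its volume, consider
\[E_{\epsilon}=F\cup\big(\bar G_{1}\cap\{r\geq\tfrac\pi2+\epsilon\}\big).\]
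By transversality, $|\del E_{\epsilon}|\to P(E)<4\pi$ as $\epsilon\to0$. Near $S$ the set $E_{\epsilon}$ coincides with $F$. So \eqref{Small} and Lemma \ref{Sections} give $V(E_{\epsilon})<\pi^{2}$ for small $\epsilon$. Thus $V(E)\leq\pi^{2}$, and $E$ is a hull as well.

If $D$ is empty, then \eqref{Fill} is strict, which is impossible. Otherwise $D$ has a boundary point in $S$. Near this point $E=F\cup\{r\geq\frac\pi2\}$, so its density there lies strictly between $\frac12$ and $1$. This contradicts Lemma \ref{Reg}.

(ii) Put $B=\bar B_{s}(p)$ and suppose that $\bbS^{3}\setminus(F\cup B)$ has a component $W$ other than the one containing $G$. By transversality, $\bar W\subset\{r<\frac\pi2\}$. Write $\del W=\Gamma'\cup D'$ with $\Gamma'\subset\del F$ and $D'\subset\del B$. Since
\[V(B)<V(B\cup\bar W)<\pi^{2},\]
the isoperimetric inequality gives $P(B\cup\bar W)>P(B)$, i.e.\ $|\Gamma'|>|D'|$. Hence $|\del(F\cup\bar W)|<P(F)$. Near $S$ the set $F\cup\bar W$ coincides with $F$, so its volume is less than $\pi^{2}$ by \eqref{Small} and Lemma \ref{Sections}. This contradicts the minimality of $F$.
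\end{proof}

\begin{prop}\label{Lower}
If $F$ is a hull at time $t$ and $\del F$ has genus zero, then
\[\Psi(t,a(t),m(F))\geq\pi^{2}w.\]
\end{prop}

\begin{proof}
Let $s=\frac\pi2-t$. The points $p$ for which the transversality in Lemma \ref{Cavity} fails lie on the parallel surfaces of $\del F$ at distances $\pm s$ and $\pm\frac\pi2$. These are Lipschitz images of $\del F$ and hence null sets.

For any other $p$ put $B=\bar B_{s}(p)$ and consider the Mayer--Vietoris sequence with rational coefficients,
\[H_{2}(F\cup B)\to H_{1}(F\cap B)\to H_{1}(F)\oplus H_{1}(B).\]
The first group vanishes by Lemma \ref{Cavity} and Alexander duality. The last one vanishes because $F\subset\bbS^{3}$ is bounded by a two-sphere. Hence $H_{1}(F\cap B)=0$, and so
\[\chi(F\cap B)\geq1\quad\text{whenever}\quad F\cap B\neq\emptyset.\]

Since $F$ contains the closed $t$-neighbourhood of $\Si$, the intersection is non-empty if $\dist(p,\Si)\leq\frac\pi2$. As $\Si$ is connected, $p^{\perp}$ misses $\Si$ precisely if $\dist(p,\Si)>\frac\pi2$ or $\dist(-p,\Si)>\frac\pi2$. These two cases exclude each other. Therefore
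\[V\big(\{p\colon\dist(p,\Si)\leq\tfrac\pi2\}\big)=2\pi^{2}-\pi^{2}(1-w)=\pi^{2}(1+w).\]
Now \eqref{Kin}, \eqref{Steiner} with $\chi(\del F)=2$, and \eqref{Inactive} give
\begin{align*}
\pi^{2}(1+w)&\leq V(F)+2\pi s+(a(t)-2\pi)\sin s\cos s+\frac{m(F)}{2}\sin^{2}s\\
&\leq\pi^{2}+\Psi(t,a(t),m(F)).\qedhere
\end{align*}
\end{proof}

\subsection{Monotonicity}
Let $\tau\in[0,T]$ be the infimum of all $t\in(0,T)$ at which some hull has a boundary of genus zero. Put $\tau=T$ if there is no such time.

\begin{prop}\label{Mono}
Suppose $\cV(a_{0})+\frac12m_{0}<\pi^{2}$. Then $\tau<T$, and the function
\[\psi(t)=\Psi(t,a(t),a'(t-))\]
is non-increasing on $(0,\tau]$.
\end{prop}

\begin{proof}
There is nothing to prove if $\tau=0$, so let $\tau>0$. Write $a_{0}=2\pi(1-\cos\beta)$ with $0\leq\beta<\pi$. Then $\cV(a_{0})=\pi(\beta-\sin\beta)$, and the assumption gives
\[a_{0}^{2}+\tfrac14m_{0}^{2}<\pi^{2}f(\beta),\qquad f(\beta)=4(1-\cos\beta)^{2}+(\pi-\beta+\sin\beta)^{2}.\]
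The derivative
\[f'(\beta)=2(1-\cos\beta)\big(3\sin\beta-(\pi-\beta)\big)\]
changes sign once, from negative to positive, because $\sin\beta/(\pi-\beta)$ increases from $0$ to $1$. Hence $f\leq\max(f(0),f(\pi))=16$.

On $(0,\tau)$ we have $a'\geq0$ and $a''+4a\leq0$ by Proposition \ref{Ev}. So $a^{2}+\frac14a'^{2}$ is non-increasing there, and
\begin{equation}\label{Energy}
a^{2}+\tfrac14a'^{2}\leq a_{0}^{2}+\tfrac14m_{0}^{2}<16\pi^{2}.
\end{equation}
In view of Proposition \ref{Ev}~(i), this shows $\tau<T$.

Furthermore, on $(0,\tau)$ there holds
\[(a'\sin2t-2a\cos2t)'=(a''+4a)\sin2t\leq0,\]
and the function in brackets starts at $-2a_{0}\leq0$. Since $a>0$ and $a'\geq0$, we conclude $\cos2t\geq0$, i.e.\ $\tau\leq\frac\pi4$.

Using \eqref{dV} and \eqref{Energy}, we now calculate in the sense of distributions:
\begin{align*}
\psi'&=\frac{a'}{2}\sqrt{\frac{a}{4\pi-a}}+(a-2\pi)\cos2t+\frac{a''}{2}\cos^{2}t-2\pi\\
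&\leq\sqrt{a(4\pi+a)}-a-4\pi\cos^{2}t\\
&\leq2\pi-4\pi\cos^{2}t\leq0.
\end{align*}
As $\psi$ is continuous from the left, the claim follows.
\end{proof}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{Main}]
(i) If $A\geq4\pi$, then \eqref{Width} is trivial. Let $A<4\pi$ and suppose that \eqref{Width} fails. By Proposition \ref{Ev}~(iv),
\[\Psi(0,a_{0},m_{0})=\cV(a_{0})+\tfrac12m_{0}\leq\cV(A)+\tfrac12\cM<\pi^{2}w\leq\pi^{2}.\]
Proposition \ref{Mono} gives $\tau<T$ and
\[\Psi(\tau,a(\tau),a'(\tau-))<\pi^{2}w,\]
where for $\tau=0$ we read $a(0)=a_{0}$ and $a'(0-)=m_{0}$.

Choose times $t_{j}\in(0,T)$ with $t_{j}\geq\tau$ and $t_{j}\to\tau$, together with hulls $F_{j}$ at time $t_{j}$ whose boundaries have genus zero. By Proposition \ref{Ev}~(ii),
\[a(t_{j})\to a(\tau),\qquad m(F_{j})\leq a'(t_{j}-)\leq a'(\tau-)+8\pi(t_{j}-\tau).\]
The function $\Psi$ is continuous and non-decreasing in $m$. Hence $\Psi(t_{j},a(t_{j}),m(F_{j}))<\pi^{2}w$ for large $j$, in contradiction to Proposition \ref{Lower}.

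(ii) A connected set which is not contained in an open hemisphere meets every great sphere, so $w=1$. If $A<4\pi$, then \eqref{Width} is the first inequality in \eqref{Strong}. The second one follows from $\pi-2\rho>\sin2\rho$.

If $A\geq4\pi$, the right hand side of \eqref{BM} is non-positive, so \eqref{BM} holds. Thus equality occurs precisely if $A=4\pi$ and $H=0$. In this case the cone over $x$ is stationary in $\R^{4}$ and has density one at its vertex. By the monotonicity formula it is a hyperplane of multiplicity one, and $x$ is an embedding onto a great sphere.
\end{proof}

\end{document}
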